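\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=26mm,right=26mm,top=28mm,bottom=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Aa}{\widehat{\mathcal{A}}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dxt}{\,{\rm d}x\,{\rm d}t}
\newcommand{\iO}{\int_{\Omega_T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
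\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Time-dependent mean-field games without regularization]
{Weak solutions to time-dependent Mean-Field Games\\ without regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ferreira, Gomes, and Tada on the
existence of weak solutions to time-dependent monotone mean-field games
(MFGs) with degenerate diffusion and non-local coupling. First, we satisfy
any finite number of the inequalities that define a weak solution by
averaging the test functions with an optimal strategy of a symmetric matrix
game. The same strategy obeys an energy bound. Then, weak compactness gives
a solution. The argument uses no regularized problem and no fixed-point
theorem, and it needs only part of the original hypotheses. We close with
the extensions to congestion and to density constraints.
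\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs) describe equilibria among a large number of
identical agents, each of whom reacts to the distribution of the others.
The theory goes back to Lasry and Lions \cite{LL} and to Huang, Malham\'e,
and Caines \cite{HMC}. This note concerns the following model, in the
setting of \cite{FGT}.

\begin{problem}\label{P}
Fix $T>0$, $\gamma>1$, and $d,k\in\Nn$ with $2k>\frac{d+1}{2}+3$. Write
$\Tt^d=\Rr^d/\mathbb{Z}^d$ and $\Omega_T=(0,T)\times\Tt^d$. The data are a
symmetric positive semi-definite matrix $(a_{ij})$ with entries in
$C^2(\Tt^d)$; a Hamiltonian $H\in C^2(\Tt^d\times\Rr^d)$; a bounded
continuous function $V$ on $\Omega_T$; functions
$m_0,u_T\in C^{4k}(\Tt^d)$ with $m_0>0$ and $\int_{\Tt^d}m_0\dx=1$; a
function $g\in C^1(\Rr_0^+\times\Rr)$; and an operator $h$ that sends each
finite measure $\boldsymbol m=m\dxt$, $m\geq0$, to a measurable function on
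$\Omega_T$. We seek $m\geq0$ and $u$ such that
\begin{equation}\label{MFG}
\begin{cases}
u_t+\sum_{i,j=1}^d a_{ij}(x)u_{x_ix_j}-H(x,Du)+g(m,h(\boldsymbol m))+V(t,x)=0
 &\text{in }\Omega_T,\\[1mm]
m_t-\sum_{i,j=1}^d (a_{ij}(x)m)_{x_ix_j}-\div\big(mD_pH(x,Du)\big)=0
 &\text{in }\Omega_T,\\[1mm]
m(0,\cdot)=m_0,\quad u(T,\cdot)=u_T&\text{on }\Tt^d.
\end{cases}
\end{equation}
\end{problem}

Here, $u$ is the value function of an agent and $m$ is the density of the
population. The diffusion may vanish, and the agents may interact both
locally and, through $h$, non-locally.

For local couplings, weak solutions were obtained in \cite{Po} in the
uniformly parabolic case and in \cite{CGPT}, by convex duality, in the
degenerate case. Ferreira and Gomes \cite{FG} introduced an existence method
for stationary MFGs based on monotone operators. Ferreira, Gomes, and Tada
\cite{FGT} carried it over to Problem~\ref{P}; see also their account in
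\cite{FGTch}. They add to \eqref{MFG} an elliptic operator of order $4k$ in
space and time. They solve the new system by combining a constrained
minimization, the Lax--Milgram theorem, and Schaefer's fixed-point theorem,
and they remove the added terms by Minty's method.

More recent proofs use a regularization of low order together with the
existence theorem for coercive monotone operators in reflexive spaces. This
is done in \cite{FGU} for stationary problems and in \cite{GU} for
time-dependent ones. These two papers obtain stronger notions of solution,
but they treat first-order systems with local couplings, and so do not cover
Problem~\ref{P}. A second-order extension of the Banach-space approach,
which we have not seen, is reported in \cite[Section~1.2]{FGM}. Our purpose
is to show that the existence theorem of \cite{FGT} requires no
regularization at all.

We recall the notion of solution from \cite{FGT}. The test functions range
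over $\Kk:=\Aa\times\Bb$, where
\begin{align*}
\Aa&:=\Big\{\eta\in H^{2k}(\Omega_T)\ \Big|\ \eta\geq0,\ \eta(0,\cdot)=m_0,\
 \int_{\Tt^d}\eta(t,x)\dx=1\text{ for a.e. }t\Big\},\\
\Bb&:=\big\{v\in H^{2k}(\Omega_T)\ \big|\ v(T,\cdot)=u_T\big\}.
\end{align*}
Abbreviate $G[\eta]:=g(\eta,h(\boldsymbol\eta))$,
$Lv:=\sum_{i,j}a_{ij}v_{x_ix_j}$, and
$L^*\eta:=\sum_{i,j}(a_{ij}\eta)_{x_ix_j}$. For $z=(\eta,v)\in\Kk$, set
\[
Fz:=\begin{bmatrix}
v_t+Lv-H(x,Dv)+G[\eta]+V\\
\eta_t-L^*\eta-\div\big(\eta D_pH(x,Dv)\big)
\end{bmatrix}.
\]
Because $H^{2k}(\Omega_T)\subset C^2(\overline\Omega_T)$, both components of
$Fz$ are bounded whenever $G[\eta]$ is (Assumption~\ref{Gmon} below). We
write $\langle f,w\rangle:=\iO(f_1w_1+f_2w_2)\dxt$ for
$f\in L^\infty(\Omega_T)^2$ and $w\in L^1(\Omega_T)^2$.

\begin{definition}\label{weak}
Let $X:=L^1(\Omega_T)\times L^\gamma((0,T);W^{1,\gamma}(\Tt^d))$. We call
$(m,u)\in X$ a weak solution to Problem~\ref{P} if $m\geq0$ a.e.\ and
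\begin{equation}\label{VI}
\big\langle Fz,\,z-(m,u)\big\rangle\geq0\quad\text{for all }z\in\Kk.
\end{equation}
\end{definition}

The next result contains \cite[Theorem~1.2]{FGT}, since its hypotheses,
listed in Section~\ref{Sass}, are implied by the ones made there.

\begin{theorem}\label{main}
Under Assumptions~\ref{Hconv}--\ref{Gcomp}, Problem~\ref{P} has a weak
solution, $(m,u)\in X$, in the sense of Definition~\ref{weak}. Moreover,
$\int_{\Tt^d}m(t,x)\dx=1$ for a.e.\ $t\in(0,T)$.
\end{theorem}

To prove the theorem, we regard \eqref{VI} as a family of closed half-spaces
in $X$ and show that any finitely many of them meet inside one fixed weakly
compact set. Given test pairs $z_0,\dots,z_n$, with $z_0=(m_0,u_T)$, the
matrix
\[
b_{ij}=\langle Fz_i+Fz_j,\,z_i-z_j\rangle
\]
is skew-symmetric. Hence, some probability vector $\lambda$ satisfies
$\sum_jb_{ij}\lambda_j\geq0$ for every $i$. By monotonicity, row $i$ says
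that $\sum_j\lambda_jz_j$ lies in the half-space of $z_i$. By coercivity,
row $0$ bounds the mean energy of the $z_j$. Section~\ref{SF} establishes
these two properties of $F$, Section~\ref{Sgame} treats the matrix game, and
Section~\ref{Sproof} concludes the proof.

Several ingredients are known. The identity behind monotonicity is that of
Lasry and Lions \cite{LL}. Testing against $(m_0,u_T)$ and subtracting the
spatial mean of $u$ are taken from \cite[Proposition~3.1 and
Lemma~7.5]{FGT}. The solvability of finitely many monotone inequalities is
due to Minty \cite{M62} and to Debrunner and Flor \cite{DF}. Deriving it
from the minimax theorem and passing to infinite systems by compactness are
also classical ideas; see \cite{M67,M70}. What we add is the observation
that, for Problem~\ref{P}, a single matrix game gives both the inequalities
and an averaged a priori estimate, and that this estimate suffices for
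compactness.

\begin{notation}
We regard $z_0:=(m_0,u_T)$ as a time-independent element of $\Kk$, and
$\|\cdot\|_p$ is the norm of $L^p(\Omega_T)$. For $z=(\eta,v)\in\Kk$, we put
\[
\tilde v:=v-\int_{\Tt^d}v(\cdot,x)\dx,\qquad \tilde z:=(\eta,\tilde v),\qquad
\Phi(\eta):=\iO\eta\,G[\eta]\dxt,\qquad
E(z):=|\Phi(\eta)|+\|Dv\|_\gamma^\gamma .
\]
The letter $C$ stands for positive constants that depend only on the data.
Numbered statements of \cite{FGT} refer to its arXiv version of January 2020.
\end{notation}

\section{Assumptions}\label{Sass}

We need two conditions on the Hamiltonian and three on the coupling.

\begin{hyp}\label{Hconv}
$H(x,\cdot)$ is convex for each $x\in\Tt^d$.
\end{hyp}

\begin{hyp}\label{Hlow}
For some $C>0$, we have $H(x,p)\geq\frac1C|p|^\gamma-C$ on
$\Tt^d\times\Rr^d$.
\end{hyp}

\begin{hyp}\label{Gmon}
For all $\eta,\eta'\in\Aa$, we have $G[\eta]\in L^\infty(\Omega_T)$ and
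$\iO(G[\eta]-G[\eta'])(\eta-\eta')\dxt\geq0$.
\end{hyp}

\begin{hyp}\label{Gint}
For each $\delta>0$, there is $C_\delta>0$ such that
$\|G[\eta]\|_1\leq\delta\,\Phi(\eta)+C_\delta$ for all $\eta\in\Aa$.
\end{hyp}

\begin{hyp}\label{Gcomp}
Each sequence in $\Aa$ along which $\Phi$ is bounded above has a subsequence
that converges weakly in $L^1(\Omega_T)$.
\end{hyp}

\begin{remark}
Assumptions~\ref{Hconv} and \ref{Hlow} are Assumptions~1 and 3 of
\cite{FGT}. Assumption~5(a) there gives
$h(\boldsymbol\eta)\in H^{2k}(\Omega_T)$ for $\eta\in\Aa$, so $G[\eta]$ is
bounded. The remaining conditions above are contained in Assumptions~6 and 8
there, restricted to $\Aa$. We do not use Assumptions~2, 4, 5(b), 7, or 9 of
\cite{FGT}. In particular, $H$ may grow arbitrarily fast and $h$ need not be
continuous.
\end{remark}

\section{Properties of the operator \texorpdfstring{$F$}{F}}\label{SF}

Here, we show that $F$ is monotone and coercive. We first note that, for
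$(\eta,v)\in\Kk$, the integral over $\Tt^d$ of the second component of
$F(\eta,v)$ equals $\frac{\rm d}{{\rm d}t}\int_{\Tt^d}\eta\dx=0$ at each
time. Therefore,
\begin{equation}\label{mean}
\langle Fz,z'\rangle=\langle Fz,\tilde z'\rangle
\quad\text{for all }z,z'\in\Kk.
\end{equation}

\begin{lemma}\label{mono}
Suppose that Assumptions~\ref{Hconv} and \ref{Gmon} hold, and let
$R(x,p,q):=H(x,q)-H(x,p)-D_pH(x,p)\cdot(q-p)$. For $z=(\eta,v)$ and
$z'=(\eta',v')$ in $\Kk$,
\begin{equation}\label{LL}
\langle Fz-Fz',z-z'\rangle
=\iO\Big(\eta R(x,Dv,Dv')+\eta'R(x,Dv',Dv)
+(G[\eta]-G[\eta'])(\eta-\eta')\Big)\dxt\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\eta-\eta'$ and $\varphi=v-v'$. The linear terms of $F$ contribute
\[
\iO\big((\rho\varphi)_t+\rho L\varphi-\varphi L^*\rho\big)\dxt=0,
\]
because $\rho(0,\cdot)=0$, $\varphi(T,\cdot)=0$, and $L^*$ is the adjoint of
$L$. After an integration by parts in $x$, the terms involving $H$
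contribute the integral of
\begin{equation}\label{Hterms}
\big(H(x,Dv')-H(x,Dv)\big)\rho
+\big(\eta D_pH(x,Dv)-\eta'D_pH(x,Dv')\big)\cdot D\varphi.
\end{equation}
Collecting the coefficients of $\eta$ and $\eta'$ gives the identity in
\eqref{LL}. The inequality follows from Assumption~\ref{Gmon} and from
$R\geq0$, which holds by convexity.
\end{proof}

\begin{lemma}\label{coer}
Under Assumptions~\ref{Hconv}--\ref{Gint}, there is $C_0>0$ such that
\begin{equation}\label{coerineq}
\langle Fz+Fz_0,\,z-z_0\rangle\geq\frac{1}{C_0}E(z)-C_0
\quad\text{for all }z\in\Kk.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=(\eta,v)$, and note that $\|\eta\|_1=T$. The left-hand side of
\eqref{coerineq} equals
$\langle Fz-Fz_0,z-z_0\rangle+2\langle Fz_0,z-z_0\rangle$. By \eqref{mean}
and the Poincar\'e--Wirtinger inequality on $\Tt^d$,
\begin{equation}\label{e1}
|\langle Fz_0,z-z_0\rangle|=|\langle Fz_0,\tilde z-z_0\rangle|
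\leq C(1+\|\tilde v\|_1)\leq C(1+\|Dv\|_\gamma).
\end{equation}
For the other term, we use \eqref{LL} with $z'=z_0$. Since $R\geq0$ and
$\min m_0>0$, Assumption~\ref{Hlow} gives
\begin{equation}\label{e2}
\iO\big(\eta R(x,Dv,Du_T)+m_0R(x,Du_T,Dv)\big)\dxt
\geq\frac1C\|Dv\|_\gamma^\gamma-C(1+\|Dv\|_\gamma).
\end{equation}
Assumption~\ref{Gint} with $\delta=1/(2\max m_0)$ gives
$\|m_0G[\eta]\|_1\leq\frac12\Phi(\eta)+C$. In particular, $\Phi$ is bounded
below on $\Aa$, and
\begin{equation}\label{e3}
\iO(G[\eta]-G[m_0])(\eta-m_0)\dxt
\geq\Phi(\eta)-\|m_0G[\eta]\|_1-2T\|G[m_0]\|_\infty
\geq\frac12|\Phi(\eta)|-C.
\end{equation}
We combine \eqref{e1}--\eqref{e3} and, as $\gamma>1$, absorb the multiples
of $\|Dv\|_\gamma$ by Young's inequality.
\end{proof}

\section{A problem given by a matrix game}\label{Sgame}

Next, we solve finitely many of the inequalities in \eqref{VI}. The
following lemma is von Neumann's minimax theorem for symmetric games. We
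include a proof, which minimizes the function used in \cite{BvN}.

\begin{lemma}\label{game}
Let $B=(b_{ij})_{i,j=0}^n$ be a real skew-symmetric matrix. Then, there is a
probability vector, $\lambda\in\Rr^{n+1}$, such that
$\sum_jb_{ij}\lambda_j\geq0$ for all $i$.
\end{lemma}

\begin{proof}
Write $s^-=\max\{-s,0\}$, componentwise for vectors. Let $\lambda$ minimize
the $C^1$ function $\mu\mapsto\frac12|(B\mu)^-|^2$ over the compact convex
set of probability vectors, and let $y=(B\lambda)^-$. For each probability
vector $\mu$, the derivative at $\lambda$ in the direction $\mu-\lambda$ is
$-y\cdot B(\mu-\lambda)$, and it is nonnegative. Thus,
\[
y\cdot B\mu\leq y\cdot B\lambda=-|y|^2.
\]
If $y\neq0$, the choice $\mu=y/\sum_iy_i$ makes the left-hand side zero by
skew-symmetry, which is a contradiction. Hence, $y=0$.
\end{proof}

\begin{proposition}\label{finite}
Suppose that Assumptions~\ref{Hconv}--\ref{Gint} hold. Let
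$z_1,\dots,z_n\in\Kk$, and recall that $z_0=(m_0,u_T)$. Then, there is a
probability vector, $(\lambda_0,\dots,\lambda_n)$, such that
\[
\Big\langle Fz_i,\,z_i-\sum_{j=0}^n\lambda_j\tilde z_j\Big\rangle\geq0
\quad\text{for }0\leq i\leq n,
\qquad\text{and}\qquad
\sum_{j=0}^n\lambda_jE(z_j)\leq C_0^2.
\]
\end{proposition}

\begin{proof}
Take $\lambda$ from Lemma~\ref{game} for
$b_{ij}:=\langle Fz_i+Fz_j,z_i-z_j\rangle$. By Lemma~\ref{mono} and
\eqref{mean},
\[
b_{ij}\leq2\langle Fz_i,z_i-z_j\rangle=2\langle Fz_i,z_i-\tilde z_j\rangle.
\]
Multiplying by $\lambda_j$ and summing over $j$ proves the first claim. The
second follows from the row $i=0$ and Lemma~\ref{coer}:
\[
0\geq-\sum_{j=0}^nb_{0j}\lambda_j=\sum_{j=0}^n\lambda_jb_{j0}
\geq\frac1{C_0}\sum_{j=0}^n\lambda_jE(z_j)-C_0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{Sproof}

It remains to place the points given by Proposition~\ref{finite} in a weakly
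compact set. We use the Dunford--Pettis and Eberlein--\v Smulian theorems
\cite[Section~4.7]{Bo} in the following form. For a bounded set
$\Uu\subset L^1(\Omega_T)$, these three properties are equivalent:
\begin{itemize}
\item[(a)] each sequence in $\Uu$ has a subsequence that converges weakly in
$L^1(\Omega_T)$;
\item[(b)] $\Uu$ is uniformly integrable; that is,
$\sup_{f\in\Uu}\int_Z|f|\dxt\to0$ as $|Z|\to0$;
\item[(c)] the weak closure of $\Uu$ is weakly compact.
\end{itemize}

Let $\Ss\subset X$ be the set of all finite convex combinations
$\sum_j\lambda_j\tilde z_j$ with $z_j\in\Kk$ and
$\sum_j\lambda_jE(z_j)\leq C_0^2$, and let $\overline\Ss$ be its weak
closure in $X$.

\begin{lemma}\label{compact}
Under Assumptions~\ref{Hconv}--\ref{Gcomp}, $\overline\Ss$ is weakly compact.
\end{lemma}

\begin{proof}
It suffices to treat the two components separately. Let
$(m,u)=\sum_j\lambda_j(\eta_j,\tilde v_j)\in\Ss$. By convexity,
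$\|Du\|_\gamma^\gamma\leq C_0^2$, and $u$ has zero spatial mean at each
time. Hence, by the Poincar\'e--Wirtinger inequality, $u$ lies in a fixed
ball of the reflexive space $L^\gamma((0,T);W^{1,\gamma}(\Tt^d))$.

For $r>|\Phi(m_0)|$, the set $\Uu_r:=\{\eta\in\Aa\mid\Phi(\eta)\leq r\}$ is
bounded in $L^1(\Omega_T)$ and satisfies (a) by Assumption~\ref{Gcomp}. So,
it is uniformly integrable. If $\eta_j\notin\Uu_r$, then
$E(\eta_j,v_j)>r$; thus, such indices have total weight at most $C_0^2/r$.
Since $\|\eta_j\|_1=T$, every measurable $Z\subset\Omega_T$ satisfies
\[
\int_Zm\dxt\leq\sup_{\eta\in\Uu_r}\int_Z\eta\dxt+\frac{TC_0^2}{r}.
\]
The right-hand side does not depend on $m$. Letting $|Z|\to0$ and then
$r\to\infty$, we obtain (b), and hence (c), for the set of first components
of $\Ss$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $z\in\Kk$, the set
\[
\Ss_z:=\big\{w\in\overline\Ss\ \big|\ \langle Fz,z-w\rangle\geq0\big\}
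\]
is weakly closed because $Fz\in L^\infty(\Omega_T)^2$. By
Proposition~\ref{finite}, any finitely many of these sets have a common
point. By Lemma~\ref{compact}, all of them have a common point, $(m,u)$,
which therefore satisfies \eqref{VI}. Finally, the conditions $m\geq0$ and
$\int_{\Tt^d}m(t,x)\dx=1$ for a.e.\ $t$ hold on $\Ss$ and define a closed
convex subset of $X$. So, they hold on $\overline\Ss$.
\end{proof}

\section{Final remarks}

Sections~\ref{Sgame} and \ref{Sproof} use only Assumption~\ref{Gcomp} and
four facts about $F$: it takes values in $L^\infty(\Omega_T)^2$, it is
monotone, and it satisfies \eqref{mean} and \eqref{coerineq}. They remain
valid if $\Kk$ is replaced by any subset that contains $z_0$. This gives the
two further existence results of \cite[Section~9]{FGT}.

\subsection{MFGs with congestion}
Let $H=H(x,p,m)$ belong to $C^2(\Tt^d\times\Rr^d\times\Rr^+)$. In the
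definition of $F$, evaluate $H$ and $D_pH$ at $(x,Dv,\eta)$, and let
$\Kk_+:=\{(\eta,v)\in\Kk\mid\min_{\overline\Omega_T}\eta>0\}$. In place of
Assumptions~\ref{Hconv} and \ref{Hlow}, suppose, as in \cite{FGT}, that $F$
is monotone on $\Kk_+$ and that, for some $\tau\in(0,1)$,
\[
\min\{H,\ D_pH\cdot p-H\}\geq\frac{|p|^\gamma}{Cm^\tau}-C,\qquad
|D_pH|\leq C\frac{|p|^{\gamma-1}}{m^\tau}+C.
\]
Only the estimate \eqref{e2} needs a new proof. For $z'=z_0$, the analogue
of \eqref{Hterms} is at least
\begin{align*}
&\eta\,(D_pH\cdot Dv-H)+m_0H-C\eta|D_pH|-C(1+\eta+|Dv|)\\
&\qquad\geq\frac{\eta+m_0}{C\eta^\tau}|Dv|^\gamma
 -C\eta^{1-\tau}|Dv|^{\gamma-1}-C(1+\eta+|Dv|)
 \geq\frac1C|Dv|^\gamma-C(1+\eta+|Dv|).
\end{align*}
In the last step, we used Young's inequality, $\eta^{1-\tau}\leq1+\eta$, and
$(\eta+m_0)\eta^{-\tau}\geq\min\{1,m_0\}$. Integrating, we recover the lower
bound in \eqref{e2}. Hence, there is $(m,u)\in X$, with $m\geq0$, that
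satisfies \eqref{VI} for all $z\in\Kk_+$. This contains
\cite[Theorem~9.2]{FGT}, where the test densities have a fixed positive
lower bound.

\subsection{Density constraints}
Suppose that Assumptions~\ref{Hconv}--\ref{Gcomp} hold and that
$m_0\leq M$. Replace $\Kk$ by $\Kk_M:=\{(\eta,v)\in\Kk\mid\eta\leq M\}$.
Then, $m\leq M$ on $\Ss$, and thus on $\overline\Ss$. We obtain $(m,u)\in X$
with $0\leq m\leq M$ that satisfies \eqref{VI} for all $z\in\Kk_M$, which is
\cite[Theorem~9.4]{FGT}.

\end{document}
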